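\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\X{\mathcal X}\def\D{\mathcal D}\def\W{\mathcal W}\def\E{\mathcal E_\kappa}
\def\B{\mathscr B}\def\Bo{\mathring{\mathscr B}}\def\Co{\mathring C_b^\eta}
\def\A{\dot A^s_{p,q}}\def\sa{\dot a^s_{p,q}}\def\sq{\dot f^s_{p,q}}
\def\ls{\lesssim}\def\la{\langle}\def\ra{\rangle}\def\one{\mathbf 1}
\def\ez{\epsilon}\def\vz{\varphi}\def\CZ{\mathrm{CZ}}\def\rn{\mathbb R^n}

\begin{document}

\title{\bf A Sharp $T1$ Criterion for Calder\'on--Zygmund Operators on Besov and
Triebel--Lizorkin Spaces over Spaces of Homogeneous Type
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B20; Secondary 46E35, 42B35, 30L99.\endgraf
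{\it Key words and phrases.} space of homogeneous type, Besov space, Triebel--Lizorkin space,
$T1$ theorem, paraproduct, testing condition.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\X$ be a space of homogeneous type of infinite measure; no reverse doubling is assumed.
Let $T$ be a singular integral operator whose kernel has H\"older order $\ez_1$ in the first variable
and $\ez_2$ in the second. We give necessary and sufficient conditions for $T$ to be bounded on
$\dot B^s_{p,q}(\X)$ and $\dot F^s_{p,q}(\X)$ whenever $s_+/\ez_1+(\sigma-s)_+/\ez_2<1$, where
$\sigma$ is the usual loss of smoothness for exponents below one. Up to its boundary, this range
cannot be enlarged, even on $\rn$. For $s>\sigma$, no regularity in the second variable and no
condition on $T^t1$ are needed, and boundedness on $\dot F^s_{p,q}(\X)$ is equivalent to weak
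boundedness together with an explicit test of $T1$ on dyadic cubes. We also determine, from the
growth of the measure, exactly when the condition $T1=0$ is necessary. The sufficient condition of
Wang, Han, He and Yang is contained in the case $\ez_1=\ez_2$ and $T1=T^t1=0$.
\end{abstract}

\tableofcontents

\section{Introduction}

The $T1$ theorem of David and Journ\'e \cite{DJ} characterizes the $L^2(\rn)$ boundedness of a singular
integral operator $T$ by weak boundedness and conditions on $T1$ and $T^t1$. On spaces with
smoothness, the two variables of the kernel play different roles. Lemari\'e \cite{Le} proved
boundedness on Besov spaces of small positive smoothness from weak boundedness, regularity in the
first variable and $T1=0$. M.~Meyer \cite{Me} and Youssfi \cite{Yo} replaced $T1=0$ by necessary and
sufficient conditions of paraproduct type. Sufficient conditions for Triebel--Lizorkin spaces are in
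\cite{FTW,HH}; see \cite{BHYY,HLYY} for recent Euclidean versions. We study these questions in the
setting of Coifman and Weiss \cite{CW}.

\begin{definition}
A \emph{quasi-metric} on a set $\X$ is a symmetric function $d:\X\times\X\to[0,\infty)$, vanishing
exactly on the diagonal, with $d(x,z)\le A_0[d(x,y)+d(y,z)]$ for a fixed $A_0\ge1$. Let $\mu$ be a
Borel regular measure for which the balls $B(x,r):=\{y:d(x,y)<r\}$ are measurable and
$V_r(x):=\mu(B(x,r))\in(0,\infty)$. We call $(\X,d,\mu)$ a \emph{space of homogeneous type} if,
for some $C,\omega>0$,
\begin{equation}\label{doub}
V_{\lambda r}(x)\le C\lambda^\omega V_r(x)\qquad(x\in\X,\ r>0,\ \lambda\ge1).
\end{equation}
\end{definition}

Under the hypothesis $T1=0$ or $T^t1=0$, boundedness on Besov and Triebel--Lizorkin spaces was proved
on Ahlfors regular spaces by Han and Sawyer \cite{HS} and Yang \cite{Ya}. With reverse doubling, it was
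proved by Han, M\"uller and Yang \cite{HMY} and, under one-sided assumptions, by Liao, Han and Liu
\cite{LHL}. The recent theory with optimal regularity in \cite{ZAYYY} also uses reverse doubling.
Without it, the basic tool is the wavelet basis of Auscher and Hyt\"onen \cite{AH}, which has some
H\"older order $\eta$. It yields the $T1$ theorem on $L^2$ \cite{AH} and criteria on Hardy spaces and
their duals \cite{HHL}.

The closest earlier result is due to Wang, Han, He and Yang \cite[Theorem 7.3]{WHHY}. Assume, as we do
throughout, that $\mu(\X)=\infty$. Let $s\in\mathbb R$ and $p,q\in(0,\infty]$. Write $\A$ for
$\dot B^s_{p,q}(\X)$ or, when $p<\infty$, for $\dot F^s_{p,q}(\X)$, and put
$$
\sigma:=\omega\Big(\frac1{\min\{1,p\}}-1\Big)\ \text{ if }A=B,\qquad
\sigma:=\omega\Big(\frac1{\min\{1,p,q\}}-1\Big)\ \text{ if }A=F.
$$
Their theorem concerns kernels of order $\eta$ in both variables. It assumes that $T$ and $T^t$ map
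bump functions to H\"older functions with scale-invariant bounds, which forces $T1=T^t1=0$. It concludes
that $T$ is bounded on $\A$ if
\begin{equation}\label{old}
s_++(\sigma-s)_+<\eta .
\end{equation}

We replace this sufficient condition by a characterization, and we allow different orders
$\ez_1,\ez_2\in[0,\eta]$ in the two variables. Our range is
\begin{equation}\label{R}
\frac{s_+}{\ez_1}+\frac{(\sigma-s)_+}{\ez_2}<1.
\end{equation}
Here $\ez_1=0$ is permitted if $s<0$, and $\ez_2=0$ is permitted if $s>\sigma$; the corresponding
quotient is then read as $0$. For $\ez_1=\ez_2=\eta$, condition \eqref{R} is \eqref{old}. The results
are the following.
\begin{enumerate}
\item[(I)] In the whole range \eqref{R}, $T$ is bounded if and only if it is weakly bounded and its
paraproduct part is bounded. This part involves $T1$ only if $s\ge0$, and $T^t1$ only if $s\le\sigma$
(Theorem \ref{T1}).
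\item[(II)] For $s>\sigma$, the paraproduct condition is a Hardy inequality on the tree of dyadic
cubes. For Triebel--Lizorkin spaces it is an explicit test on cubes. By duality, this covers
every $s\ne0$ in the Banach range (Theorem \ref{T2}).
\item[(III)] For $s>\sigma$, the vanishing of $T1$ is necessary exactly when $\mu$ grows slowly at
infinity, in a precise sense (Corollary \ref{C}).
\item[(IV)] If the left side of \eqref{R} exceeds $1$, then boundedness fails on $\rn$, even for an
$L^2$-bounded operator with $T1=T^t1=0$ (Theorem \ref{T3}).
\end{enumerate}
The use of paraproducts goes back to \cite{DJ,Me,Yo}, and on $\rn$ part (II) overlaps with
\cite{Me,Yo,Yo2}. We know of no earlier characterization of this kind on spaces of homogeneous type,
and we have not found the range \eqref{R} in the literature, even on $\rn$. We do not treat equality in
\eqref{R}, inhomogeneous spaces, or $\dot F^s_{\infty,q}$. Outside the cases of Theorem \ref{T2}, the
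paraproduct condition in (I) is not reduced to a simpler one.

Section \ref{s2} collects estimates for wavelets and bump functions. Section \ref{s3} proves (I),
Section \ref{s4} proves (II) and (III), and Section \ref{s5} proves (IV).

We end with some notation. Let $t_+:=\max\{t,0\}$, $V(x,y):=V_{d(x,y)}(x)$ and
$[f]_\kappa:=\sup_{x\ne y}|f(x)-f(y)|/d(x,y)^\kappa$. The space $C_b^\kappa$ consists of the functions with
bounded support and $[f]_\kappa<\infty$, and $\mathring C_b^\kappa$ of those which also have integral
zero. Pairings are bilinear and $T^t$ is the transpose of $T$. The conjugate exponent of $p$ is $p'$,
with $p':=\infty$ for $p\le1$. We write $a\ls b$ if $a\le Cb$ with $C$ independent of the functions,
points and scales involved, and $a\sim b$ if $a\ls b\ls a$. Splitting into dyadic annuli gives,
for $\ez>0$ and $0<r\le R$,
\begin{equation}\label{ann}
\int_{d(x,y)\ge r}\Big[\frac r{d(x,y)}\Big]^\ez\frac{d\mu(y)}{V(x,y)}\ls1,\qquad
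\int_{r\le d(x,y)<R}\frac{d\mu(y)}{V(x,y)}\ls1+\log\frac Rr,
\end{equation}
and also $\int_{d(x,y)\ge r}V(x,y)^{-2}\,d\mu(y)\ls1/V_r(x)$.

\section{Wavelets and homogeneous Besov and Triebel--Lizorkin spaces}\label{s2}

We first recall \cite[Theorem 2.2]{HK} and \cite[Theorem 7.1 and Corollary 4.2]{AH}.

\begin{lemma}\label{wav}
There exist $\delta,\eta\in(0,1)$ and $c,C>0$ with the following properties.
\begin{enumerate}
\item[\rm(i)] There are measurable partitions $\D_k$ of $\X$, $k\in\mathbb Z$, with $\D_{k+1}$ refining
$\D_k$, such that each $Q\in\D_k$ satisfies $B(x_Q,c\delta^k)\subset Q\subset B(x_Q,C\delta^k)$ for some
$x_Q$. Put $\ell(Q):=\delta^k$, and let $\D$ be the disjoint union of the $\D_k$.
\item[\rm(ii)] There are $\W\subset\D$ and real functions $h_Q$, $Q\in\W$, of integral zero, such that
$\{\mu(Q)^{-1/2}h_Q\}$ is an orthonormal basis of $L^2(\X)$ and, for every $N$ and $0<d(x,x')\le\ell(Q)$,
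$$
|h_Q(x)|+\Big[\frac{\ell(Q)}{d(x,x')}\Big]^\eta|h_Q(x)-h_Q(x')|\le C_N\Big[1+\frac{d(x,x_Q)}{\ell(Q)}\Big]^{-N}.
$$
The bound for $|h_Q(x)|$ holds at every $x$.
\item[\rm(iii)] For all $x$ and $r$ there is $\phi$ with $\one_{B(x,r)}\le\phi\le\one_{B(x,2A_0r)}$ and
$[\phi]_\eta\le Cr^{-\eta}$.
\end{enumerate}
\end{lemma}

If $d$ is a metric, $\eta$ can be taken arbitrarily close to $1$ \cite{HT}. We write $P\preceq R$ if
$P\subset R$ and $\ell(P)\le\ell(R)$, and $\widehat R$ for the parent of $R$.

\begin{definition}
For $c=\{c_Q\}_{Q\in\D}$, let $c_{(k)}:=\sum_{Q\in\D_k}|c_Q|\one_Q$ and
$$
\|c\|_{\dot b^s_{p,q}}:=\big\|\{\delta^{-ks}\|c_{(k)}\|_{L^p}\}_k\big\|_{\ell^q},\qquad
\|c\|_{\sq}:=\big\|\,\|\{\delta^{-ks}c_{(k)}\}_k\|_{\ell^q}\big\|_{L^p}.
$$
We write $\sa$ for either space. For a functional $F$ defined on the wavelets, let
$F_Q:=\la F,h_Q\ra/\mu(Q)$ if $Q\in\W$ and $F_Q:=0$ otherwise. Put $\|F\|_{\A}:=\|\{F_Q\}\|_{\sa}$.
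\end{definition}

In the range \eqref{old}, which contains \eqref{R}, this quasi-norm is equivalent to the one in
\cite{WHHY}. This is proved in \cite[Section 3]{HWYY}, where $\mu$ is taken non-atomic for convenience.
Our proofs use only the wavelet quasi-norm.

Let $\B(x,r)$ be the set of $f$ vanishing outside $B(x,r)$ with $\|f\|_\infty+r^\eta[f]_\eta\le1$. Let
$\Bo(x,r)$ consist of those with integral zero.

\begin{remark}\label{norm}
The formula $\rho(x,y):=\sup\{|f(x)-f(y)|:[f]_\eta\le1\}$ defines a metric, and $\rho\sim d^\eta$ by
Lemma \ref{wav}(iii). Replace $d$ by $\rho$ and $\delta$ by $\delta^\eta$, and divide
$s,\omega,\sigma,\ez_1,\ez_2$ and all H\"older exponents by $\eta$. This preserves \eqref{R} and the
quasi-norms. It changes the bump classes and the kernel conditions below only by constants. Hence,
\emph{in all constructions, lemmas and proofs of Sections \ref{s2}--\ref{s4}, we assume that $d$ is a
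metric and $\eta=1$}. Theorems are stated for the original $d$.
\end{remark}

Let $\chi_{x,r}:=\min\{1,(2-2d(\cdot,x)/r)_+\}$. It equals $1$ on $B(x,r/2)$ and vanishes outside $B(x,r)$.
Let $\vz_{x,r}:=\chi_{x,r}/\int\chi_{x,r}\,d\mu$. With $c,C$ as in Lemma \ref{wav}(i), put
$$
r_Q:=C\ell(Q),\qquad \vz_Q:=\vz_{x_Q,c\ell(Q)},\qquad \chi_Q:=\chi_{x_Q,2r_Q}.
$$
Thus $\vz_Q=0$ outside $Q$, and $\chi_Q=1$ on $Q$. For fixed $u,v\in\mathbb R$, define
$$
\Theta(x,t;y,r):=\frac1{V_D(x)}\Big(\frac tD\Big)^u\Big(\frac rD\Big)^v,\qquad D:=t+r+d(x,y).
$$
Write $\Theta(P,Q):=\Theta(x_P,\ell(P);x_Q,\ell(Q))$ and
$(\Theta c)_P:=\sum_{Q\in\D}\Theta(P,Q)\mu(Q)|c_Q|$. By \eqref{doub}, multiplying $t$ or $r$ by
$\lambda\ge1$ changes $V_t(x)V_r(y)\Theta(x,t;y,r)$ by a factor of at most $C\lambda^C$.

The next lemma is a version of the almost diagonal estimate of Frazier and Jawerth \cite{FJ}; see also
\cite[Lemma 5.3]{HMY} and \cite[Section 4]{HWYY}. The point is that $u$ and $v$ are restricted separately,
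and one of them may be negative.

\begin{lemma}\label{AD}
If $u>s$ and $v>\sigma-s$, then $\|\Theta c\|_{\sa}\ls\|c\|_{\sa}$.
\end{lemma}

\begin{proof}
For $A=B$ let $\tau:=\min\{1,p\}$. For $A=F$ choose $\tau<\min\{1,p,q\}$ so close to this minimum that
$v+s>\omega(1/\tau-1)$. Let $z\in P\in\D_k$ and $Q\in\D_j$, and define $l$ by
$\delta^l\le D<\delta^{l-1}$. Then $m:=k-l\ge0$ and $n:=j-l\ge0$. Moreover,
$Q\subset B_l:=B(z,C\delta^l)$, $\mu(Q)\gtrsim\delta^{n\omega}\mu(B_l)$ and
$\Theta(P,Q)\sim\delta^{mu+nv}/\mu(B_l)$. Let $M_lg(z)$ be the average of $g$ over $B_l$. Since $\tau\le1$,
$$
\sum_{Q\in\D_j,\,Q\subset B_l}\frac{\mu(Q)}{\mu(B_l)}|c_Q|
\le\Big[\sum_{Q\in\D_j,\,Q\subset B_l}\Big(\frac{\mu(Q)}{\mu(B_l)}\Big)^\tau|c_Q|^\tau\Big]^{1/\tau}
\ls\delta^{-n\omega(1/\tau-1)}\big[M_l(c_{(j)}^\tau)(z)\big]^{1/\tau}.
$$
Therefore, with $j=k-m+n$,
$$
\delta^{-ks}(\Theta c)_{(k)}\ls\sum_{m,n\ge0}\delta^{m(u-s)+n[v+s-\omega(1/\tau-1)]}
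\big[M_{k-m}\big((\delta^{-js}c_{(j)})^\tau\big)\big]^{1/\tau}.
$$
Fix $m$ and $n$. For $A=B$, use that the $M_l$ are uniformly bounded on $L^{p/\tau}$. For $A=F$, use the
Fefferman--Stein inequality \cite[Theorem 1.2]{GLY}, by which the Hardy--Littlewood maximal operator is
bounded on $L^{p/\tau}(\ell^{q/\tau})$. Then sum the geometric series with the $\min\{1,p,q\}$-triangle
inequality.
\end{proof}

For $\kappa\in(0,\eta)$, let $\E$ be the space of functions with $\|f\|_{L^2}+[f]_\kappa<\infty$. This norm
controls $\sup_B|f|$ on each ball $B$. The splitting in (i) below follows \cite[Lemma 3.5.1]{NS} and
\cite[Lemma 7.6]{WHHY}.

\begin{lemma}\label{dec}
{\rm(i)} For $Q\in\W$, we have $h_Q=\sum_{i\ge0}a_{Q,i}$ in $\E$, where
$a_{Q,i}\in C_N2^{-iN}\Bo(x_Q,2^ir_Q)$ for every $N$.

{\rm(ii)} If $f\in C_b^\eta$, then $f=\sum_Qf_Qh_Q$ unconditionally in $\E$.
\end{lemma}

\begin{proof}
(i) Let $t_i:=2^ir_Q$ and $H_i:=\chi_{x_Q,t_i}h_Q-\la\chi_{x_Q,t_i},h_Q\ra\vz_{x_Q,t_i}$. Put
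$a_{Q,0}:=H_0$ and $a_{Q,i}:=H_i-H_{i-1}$. Since $\int h_Q=0$, we have
$|\la\chi_{x_Q,t_i},h_Q\ra|\le C_N2^{-iN}\mu(Q)$. Also $\chi_{x_Q,t_i}-\chi_{x_Q,t_{i-1}}$ vanishes on
$B(x_Q,t_i/4)$. So Lemma \ref{wav}(ii) gives the bounds. The series converges absolutely in $\E$, and
$H_i\to h_Q$ pointwise.

(ii) The series converges unconditionally in $L^2$. By Lemma \ref{wav}(ii), $|f_Q|\le C_f\min\{1,\ell(Q)\}$,
and $f_Q\to0$ as $x_Q\to\infty$ within each level. For any $\mathcal F\subset\W\cap\D_k$, we have
$[\sum_{Q\in\mathcal F}f_Qh_Q]_\kappa\ls\delta^{-k\kappa}\sup_{Q\in\mathcal F}|f_Q|$. Since
$\sum_k\delta^{-k\kappa}\min\{1,\delta^k\}<\infty$, the claim follows.
\end{proof}

\begin{lemma}\label{bump}
Assume \eqref{old}.
\begin{enumerate}
\item[\rm(i)] If $f\in\Bo(y,r)$, then $\|f\|_{\A}\ls r^{-s}V_r(y)^{1/p}$.
\item[\rm(ii)] If $s>\sigma$, then {\rm(i)} holds for all $f\in\B(y,r)$, and
$\|\sum_Rc_R\chi_R\|_{\A}\ls\|c\|_{\sa}$ for finitely supported $c$.
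\item[\rm(iii)] If $F\in\E'$ and $g\in\Bo(x,t)$, then $|\la F,g\ra|\ls t^sV_t(x)^{1-1/p}\|F\|_{\A}$.
\item[\rm(iv)] If $f\in\Co$, then $\|\{\la f,\vz_R-\vz_{\widehat R}\ra\}_R\|_{\sa}\ls\|f\|_{\A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u\in(s,1)$ and $v\in(\sigma-s,1)$, with $v<0$ if $s>\sigma$. Let $f\in\Bo(y,r)$ and $g\in\Bo(x,t)$.
Then $\la f,g\ra=0$ unless $d(x,y)<r+t$. Also $|\la f,g\ra|$ is at most $V_t(x)t/r$, and at most
$V_r(y)r/t$. Hence
$$
|\la f,g\ra|\ls V_t(x)V_r(y)\Theta(x,t;y,r).
$$
If $v<0$, this holds for all $f\in\B(y,r)$, because for $r\le t$ the bound $|\la f,g\ra|\le V_r(y)$ suffices.
By Lemma \ref{dec}(i), we may replace either function by a wavelet.

Thus $|f_P|\ls\Theta(P,R)\mu(R)$ whenever $y\in R$ and $\ell(R)\sim r$. Now Lemma \ref{AD} gives (i) and (ii).
Similarly, by Lemma \ref{dec}(ii), if $x\in P$ and $\ell(P)\sim t$, then
$$
|\la F,g\ra|\le\sum_Q|F_Q||\la h_Q,g\ra|\ls\mu(P)\,(\Theta\{F_Q\})_P.
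$$
Lemma \ref{AD} and the bound $|c_P|\le\ell(P)^s\mu(P)^{-1/p}\|c\|_{\sa}$ give (iii). They also give (iv),
because $\mu(R)(\vz_R-\vz_{\widehat R})\in C\Bo(x_R,C\ell(R))$.
\end{proof}

By Lemmas \ref{dec}(i) and \ref{bump}(i), every finite sum of wavelets is a limit of functions in $\Co$,
simultaneously in $\E$ and in $\A$. In particular, $\Co$ is dense in $\A$ if $p,q<\infty$.

\section{Boundedness of Calder\'on--Zygmund operators}\label{s3}

\begin{definition}
Let $\ez_1,\ez_2\in[0,\eta]$. We write $T\in\CZ(\ez_1,\ez_2)$ if the following hold.
\begin{enumerate}
\item[(i)] For some $\kappa\in(0,\eta)$, $\la Tf,g\ra$ is a bilinear form on $C_b^\kappa$. On functions
supported in any fixed ball, it is separately continuous for the norm $\|\cdot\|_\infty+[\cdot]_\kappa$.
\item[(ii)] There is a measurable kernel $K$ with $\la Tf,g\ra=\iint K(x,y)f(y)g(x)\,d\mu(y)\,d\mu(x)$
whenever the supports of $f$ and $g$ are at positive distance.
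\item[(iii)] For $x\ne y$, we have $|K(x,y)|\ls1/V(x,y)$. If also $d(x,x')\le d(x,y)/(2A_0)$, then
\begin{align*}
|K(x,y)-K(x',y)|&\ls[d(x,x')/d(x,y)]^{\ez_1}/V(x,y),\\
|K(y,x)-K(y,x')|&\ls[d(x,x')/d(x,y)]^{\ez_2}/V(x,y).
\end{align*}
\end{enumerate}
We call $T$ \emph{weakly bounded} if $|\la Tf,g\ra|\ls V_r(x)$ for all $x,r$ and all $f,g\in\B(x,r)$.
\end{definition}

Order $0$ imposes nothing beyond the size condition. If one of $f,g$ vanishes outside $B(x,r)$ and the
other vanishes on $B(x,2r)$, then the size condition gives
\begin{equation}\label{sep}
|\la Tf,g\ra|\ls\|f\|_{L^1}\|g\|_{L^1}/V_r(x).
\end{equation}
Let $f\in C_b^\kappa$ vanish outside $B(x,r)$. Outside $B(x,2r)$, $Tf$ is a function bounded by
$C_f/V(x,\cdot)$, so it is square integrable there. Splitting $g=\chi_{x,4r}g+(1-\chi_{x,4r})g$ therefore
extends $Tf$ to an element of $\E'$. The same holds for $T^tf$. In particular, $\|Tf\|_{\A}$ is defined.

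\begin{definition}
An operator $T$ is \emph{bounded on $\A$} if $\|Tf\|_{\A}\ls\|f\|_{\A}$ for all $f\in\Co$.
\end{definition}

Suppose $\ez_1>0$. For $g\in\Bo(x,t)$, put $\la T1,g\ra:=\lim_{r\to\infty}\la T\chi_{x,r},g\ra$. With
$\chi:=\chi_{x,4t}$, this equals
\begin{equation}\label{T1def}
\la T\chi,g\ra+\iint[K(z,w)-K(x,w)][1-\chi(w)]g(z)\,d\mu(w)\,d\mu(z).
\end{equation}
If $T$ is weakly bounded, then \eqref{ann} gives
\begin{equation}\label{T1bd}
|\la T1,g\ra|\ls V_t(x).
\end{equation}
In that case we define the wavelet coefficients of $T1$ by
$$
b_P:=\mu(P)^{-1}\sum_{i\ge0}\la T1,a_{P,i}\ra\quad(P\in\W),\qquad b_P:=0\quad(P\notin\W).
$$
They are bounded, and they vanish if $T1=0$. If $\ez_2>0$, define $b'$ from $T^t1$ in the same way.
For $f\in\Co$, the two \emph{paraproducts} are given by
$$
(\Pi_bf)_P:=b_P\la f,\vz_P\ra,\qquad \Pi^t_{b'}f:=\sum_Q\mu(Q)b'_Qf_Q\vz_Q.
$$
The first is specified by its coefficients. The second converges in $L^1$, since $\sum_Q\mu(Q)|f_Q|<\infty$
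by Lemma \ref{bump}(i) for $\dot B^0_{1,1}$.

Let $\iota:=1$ if $s\ge0$ and $\iota:=0$ otherwise. Let $\iota':=1$ if $s\le\sigma$ and $\iota':=0$ otherwise.
A term with factor $\iota=0$ or $\iota'=0$ is simply omitted.

\begin{theorem}\label{T1}
Assume \eqref{R}, and let $T\in\CZ(\ez_1,\ez_2)$.
\begin{enumerate}
\item[\rm(i)] If $T$ is bounded on $\A$, then $T$ is weakly bounded.
\item[\rm(ii)] If $T$ is weakly bounded, then $T-\iota\Pi_b-\iota'\Pi^t_{b'}$ is bounded on $\A$.
\end{enumerate}
Thus $T$ is bounded on $\A$ if and only if $T$ is weakly bounded and $\iota\Pi_b+\iota'\Pi^t_{b'}$ is bounded
on $\A$.
\end{theorem}

We need three lemmas. Without reverse doubling, a ball may be far from the rest of $\X$, so the mean of a
bump cannot always be moved to a nearby ball. The first two lemmas deal with this.

\begin{lemma}\label{split}
Let $f\in\B(x,r)$. There is $R\ge4r$ with $V_{3R}(x)\sim V_r(x)$ such that $f=f_1+f_2+f_3$, where
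$f_1\in C\Bo(x,4r)$, $f_2\in C\Bo(x,3R)$, $f_3$ vanishes on $B(x,3r)$, and $\|f_3\|_{L^1}\le V_r(x)$.
\end{lemma}

\begin{proof}
Let $R$ be the distance from $x$ to $\X\setminus B(x,4r)$, which is non-empty since $\mu(\X)=\infty$. Then
$B(x,R)=B(x,4r)$. Choose $z$ with $R\le d(x,z)<2R$. By \eqref{doub}, $V_{R/4}(z)\sim V_{3R}(x)\sim V_r(x)$.
With $m:=\int f\,d\mu$, take
$$
f_1:=f-m\vz_{x,R},\qquad f_2:=m(\vz_{x,R}-\vz_{z,R/4}),\qquad f_3:=m\vz_{z,R/4}.\qedhere
$$
\end{proof}

\begin{lemma}\label{wbp}
Let $T\in\CZ(0,0)$. Suppose that $|\la Tf,g\ra|\ls V_r(x)$ for all $x,r$, $f\in\B(x,r)$ and $g\in\Bo(x,r)$.
Then $T$ is weakly bounded.
\end{lemma}

\begin{proof}
Let $f,g\in\B(x,r)$. Call the pair $(x,r)$ \emph{good} if $4r\le d(x,z)\le12r$ for some $z$. In that case let
$m:=\int g\,d\mu$. Apply the hypothesis to $g-m\vz_{z,r}\in C\Bo(x,13r)$, and apply \eqref{sep} to
$m\vz_{z,r}$. This gives $|\la Tf,g\ra|\ls V_r(x)$.

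In general, let $\Delta\le2r$ be the diameter of $B(x,r)$. If $\Delta=0$, let $R\ge r$ be the distance from $x$ to
$\X\setminus\{x\}$. Then $f,g\in2\B(x,R/4)$, the pair $(x,R/4)$ is good, and $V_{R/4}(x)=V_r(x)$.

If $\Delta>0$, let $t:=\Delta/12$, and let $\{x_i\}$ be a maximal $t/8$-separated subset of $B(x,r)$. It has
boundedly many points. Each pair $(x_i,t)$ is good, since some point of $B(x,r)$ has distance between
$\Delta/3$ and $\Delta$ from $x_i$. We have $f=\sum_if_i$ with
$$
f_i:=\frac{f\chi_{x_i,t/4}}{\max\{1,\sum_j\chi_{x_j,t/4}\}}\in C\B(x_i,t/4).
$$
The good case gives $|\la Tf_i,g\chi_{x_i,t}\ra|\ls V_t(x_i)\ls V_r(x)$. By \eqref{sep},
$|\la Tf_i,g(1-\chi_{x_i,t})\ra|\ls\|g\|_{L^1}\le V_r(x)$.
\end{proof}

By \eqref{R}, we can fix $u,v<1$ such that
\begin{equation}\label{uv}
u>s,\quad v>\sigma-s,\quad u<0\text{ if }\iota=0,\quad v<0\text{ if }\iota'=0,\quad
\frac{u_+}{\ez_1}+\frac{v_+}{\ez_2}<1.
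\end{equation}
Note that $0<u<\ez_1$ if $\iota=1$, and $0<v<\ez_2$ if $\iota'=1$.

\begin{lemma}\label{core}
Let $T\in\CZ(\ez_1,\ez_2)$ be weakly bounded, $f\in\Bo(y,r)$ and $g\in\Bo(x,t)$. Let $\vz,\vz'\ge0$ have
integral $1$, with $V_t(x)\vz\in\Lambda\B(x,t)$ and $V_r(y)\vz'\in\Lambda\B(y,r)$ for some $\Lambda\ge1$. Then
$$
\big|\la Tf,g\ra-\iota\la T1,g\ra\la f,\vz\ra-\iota'\la T^t1,f\ra\la g,\vz'\ra\big|
\ls\Lambda V_t(x)V_r(y)\Theta(x,t;y,r).
$$
\end{lemma}

\begin{proof}
\emph{Case 1: $d(x,y)>4\max\{r,t\}$.} Here $\la f,\vz\ra=\la g,\vz'\ra=0$ and $D\sim d(x,y)$. Using the
cancellation of $g$ or of $f$, we get
$$
|\la Tf,g\ra|\ls\frac{V_t(x)V_r(y)}{V_D(x)}\min\Big\{\Big(\frac tD\Big)^{\ez_1},\Big(\frac rD\Big)^{\ez_2}\Big\}.
$$
By \eqref{uv}, there is $\lambda\in[0,1]$ with $\lambda\ez_1\ge u$ and $(1-\lambda)\ez_2\ge v$. The minimum is at
most $(t/D)^{\lambda\ez_1}(r/D)^{(1-\lambda)\ez_2}\le(t/D)^u(r/D)^v$.

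\emph{Case 2: $d(x,y)\le4\max\{r,t\}$.} The lemma uses only the properties of $u,v$ that do not mention $s$,
and these are symmetric under passing to $T^t$. So we may assume $t\le r$. Then $D\sim r$, and the required
bound is $\Lambda V_t(x)(t/r)^u$. If $\iota'=1$, then \eqref{T1bd} for $T^t$ and the cancellation of $g$ give
$$
|\la T^t1,f\ra\la g,\vz'\ra|\ls V_r(y)\cdot V_t(x)\frac{\Lambda t}{rV_r(y)}\le\Lambda V_t(x)(t/r)^u.
$$
Let $\chi:=\chi_{x,4t}$. If $\iota=0$, apply weak boundedness to $f\chi$, and apply the size condition and
\eqref{ann} to $f(1-\chi)$. Since $u<0$, this gives
$$
|\la Tf,g\ra|\ls V_t(x)[1+\log(r/t)]\ls V_t(x)(t/r)^u.
$$
If $\iota=1$, then $|\la f,\vz\ra-f(x)|\le t/r$. By \eqref{T1bd}, we may replace $\la f,\vz\ra$ by $f(x)$. By
\eqref{T1def},
\begin{align*}
\la Tf,g\ra-f(x)\la T1,g\ra&=\la T([f-f(x)]\chi),g\ra\\
&\quad+\iint[K(z,w)-K(x,w)][f(w)-f(x)][1-\chi(w)]g(z)\,d\mu(w)\,d\mu(z).
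\end{align*}
Since $[f-f(x)]\chi\in C(t/r)\B(x,4t)$, the first term is $O(V_t(x)t/r)$. We have
$|f(w)-f(x)|\ls[d(x,w)/r]^u$ and $u<\ez_1$. So, by \eqref{ann}, the second term is at most a constant times
$$
V_t(x)\int_{d(x,w)\ge2t}\Big[\frac t{d(x,w)}\Big]^{\ez_1}\Big[\frac{d(x,w)}r\Big]^u\frac{d\mu(w)}{V(x,w)}
\ls V_t(x)\Big(\frac tr\Big)^u.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) By (i) and (iii) of Lemma \ref{bump}, if $f\in\Bo(x,r)$, $g\in\Bo(x,t)$ and $V_r(x)\sim V_t(x)$, then
\begin{equation}\label{nec}
|\la Tf,g\ra|\ls(t/r)^sV_r(x).
\end{equation}
Suppose $s\ge0$, $f\in\B(x,r)$ and $g\in\Bo(x,r)$. Split $f$ by Lemma \ref{split}. Apply \eqref{nec} to $f_1$ and
$f_2$, noting that $(r/R)^s\le1$, and apply \eqref{sep} to $f_3$. We obtain $|\la Tf,g\ra|\ls V_r(x)$, so
Lemma \ref{wbp} applies. If $s<0$, take $f\in\Bo(x,r)$ and $g\in\B(x,r)$, and split $g$ instead. Now
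$(R/r)^s\le1$, and Lemma \ref{wbp} applies to $T^t$.

(ii) Let $f\in\Co$ and $P\in\W$. The functionals $Tf$ and $T^ta_{P,i}$ belong to $\E'$. So Lemma \ref{dec} gives
\begin{equation}\label{exp}
\la Tf,h_P\ra=\sum_i\sum_{Q\in\W}f_Q\sum_j\la Ta_{Q,j},a_{P,i}\ra,
\end{equation}
as an iterated sum. Write
$$
\la Ta_{Q,j},a_{P,i}\ra=\iota\la T1,a_{P,i}\ra\la a_{Q,j},\vz_P\ra
+\iota'\la T^t1,a_{Q,j}\ra\la a_{P,i},\vz_Q\ra+E_{ij}(P,Q).
$$
Apply Lemma \ref{core} with $t=2^ir_P$, $r=2^jr_Q$, $\vz=\vz_P$, $\vz'=\vz_Q$ and $\Lambda\ls2^{(i+j)(1+\omega)}$.
All losses are polynomial in $2^{i+j}$, while $N$ in Lemma \ref{dec}(i) is arbitrary. Hence
$$
\sum_{i,j}|E_{ij}(P,Q)|\ls\mu(P)\mu(Q)\Theta(P,Q).
$$
By Lemma \ref{AD}, the terms $E_{ij}$ contribute an absolutely convergent sum to \eqref{exp}.

Summing the first term over $j$, $Q$ and $i$, in this order, gives $\iota\mu(P)b_P\la f,\vz_P\ra$. Summing the
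second term over $j$ gives $\iota'\mu(Q)b'_Q\la a_{P,i},\vz_Q\ra$. The remaining double sum converges absolutely,
because $\sum_Q\mu(Q)|f_Q|<\infty$ and $\sum_i\|a_{P,i}\|_\infty<\infty$. It equals
$\iota'\la\Pi^t_{b'}f,h_P\ra$. Therefore
\begin{equation}\label{rep}
(Tf)_P=\iota(\Pi_bf)_P+\iota'(\Pi^t_{b'}f)_P+\sum_Qe_{PQ}f_Q,\qquad|e_{PQ}|\ls\Theta(P,Q)\mu(Q),
\end{equation}
where $e_{PQ}$ does not depend on $f$. Lemma \ref{AD} and \eqref{uv} complete the proof.
\end{proof}

\begin{remark}
The operators in \cite[Theorem 7.3]{WHHY} belong to $\CZ(\eta,\eta)$. They satisfy $[Tf]_\kappa\ls r^{-\kappa}$ for
$f\in\B(x,r)$, and likewise for $T^t$. Thus $|\la Tf,g\ra|\ls(t/r)^\kappa V_t(x)$ for $g\in\Bo(x,t)$. Taking $t=r$
gives weak boundedness, by Lemma \ref{wbp}. Taking $f=\chi_{x,r}$ with $r\to\infty$ gives $T1=0$, and similarly
$T^t1=0$. So that theorem is a special case of Theorem \ref{T1}. When the paraproducts vanish, the matrix in
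\eqref{rep} is bounded on all of $\sa$. This extends $T$ beyond test functions also when $\max\{p,q\}=\infty$.
\end{remark}

\section{Testing conditions on $T1$}\label{s4}

Consider the Hardy inequality
\begin{equation}\label{H}
\Big\|\Big\{b_P\sum_{R\succeq P}c_R\Big\}_P\Big\|_{\sa}\ls\|c\|_{\sa}\qquad\text{for all }c=\{c_R\}_{R\in\D}\ge0.
\end{equation}
By monotone convergence, it suffices to check it for finitely supported $c$. For $p<\infty$, define
$$
d\nu:=\big\|\{\delta^{-ks}b_{(k)}\}_k\big\|_{\ell^q}^p\,d\mu,\qquad w_R:=\ell(R)^{-sp}\mu(R).
$$
Thus the density of $\nu$ is the $p$-th power of the Littlewood--Paley function of $T1$. The \emph{testing
condition} is that, for all $Q\in\D$,
\begin{equation}\label{test}
\begin{cases}
\nu(Q)\ls w_Q&\text{if }p\le1,\\[1mm]
\displaystyle\sum_{R\preceq Q}\nu(R)^{p'}w_R^{1-p'}\ls\nu(Q)<\infty&\text{if }p>1.
\end{cases}
\end{equation}
The second line is the tree form \cite{ARS} of the Kerman--Sawyer condition \cite{KS}.

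\begin{theorem}\label{T2}
\begin{enumerate}
\item[\rm(i)] Let $\sigma<s<\ez_1\le\eta$ and $T\in\CZ(\ez_1,0)$. Then $T$ is bounded on $\A$ if and only if $T$ is
weakly bounded and \eqref{H} holds. For $\dot F^s_{p,q}$, and hence for $\dot B^s_{p,p}$ with $p<\infty$, condition
\eqref{H} is equivalent to \eqref{test}.
\item[\rm(ii)] Let $A=F$, $p\le1$ and $0<s\le\sigma$, and assume \eqref{R}. Let $T\in\CZ(\ez_1,\ez_2)$ satisfy
$T^t1=0$. Then $T$ is bounded on $\dot F^s_{p,q}$ if and only if $T$ is weakly bounded and \eqref{test} holds.
\item[\rm(iii)] Let $0<-s<\ez_2\le\eta$ and $p,q\in[1,\infty]$, with $1<p<\infty$ if $A=F$. Then $T\in\CZ(0,\ez_2)$ is
bounded on $\A$ if and only if $T^t$ satisfies the conditions in {\rm(i)} for $\dot A^{-s}_{p',q'}$.
\end{enumerate}
\end{theorem}

We use two lemmas. The first is a dyadic form of the known fact that Triebel--Lizorkin capacities do not depend
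on $q$; see Netrusov \cite{Ne}.

\begin{lemma}\label{sparse}
Let $s>0$ and $p<\infty$, and let $c\ge0$ be finitely supported. There is $\tilde c$ with $0\le\tilde c\le c$ such
that $\sum_Rc_R\one_R\ls\sum_R\tilde c_R\one_R$ everywhere and
$\|\tilde c\|_{\dot f^s_{p,\tau}}\ls\|c\|_{\dot f^s_{p,\infty}}$ for each $\tau\in(0,\infty]$.
\end{lemma}

\begin{proof}
For $m\in\mathbb Z$, let $\mathcal C_m:=\{R:2^m<\ell(R)^{-s}c_R\le2^{m+1}\}$. Put $\tilde c_R:=c_R$ if $R$ is
$\preceq$-maximal in its class $\mathcal C_m$, and $\tilde c_R:=0$ otherwise. If $S$ is maximal in $\mathcal C_m$,
then, since $s>0$,
$$
\sum_{R\in\mathcal C_m,\,R\preceq S}c_R\one_R\le2^{m+1}\sum_{R\preceq S}\ell(R)^s\one_R\ls c_S\one_S.
$$
This gives the first claim. Let $G:=\sup_k\delta^{-ks}c_{(k)}$. The maximal cubes of $\mathcal C_m$ are disjoint and
lie in $\{G>2^m\}$. Hence, for $\tau<\infty$,
$$
\sum_k[\delta^{-ks}\tilde c_{(k)}]^\tau\le\sum_m2^{(m+1)\tau}\one_{\{G>2^m\}}\ls G^\tau.
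$$
The case $\tau=\infty$ is immediate.
\end{proof}

\begin{lemma}\label{hardy}
Let $s>0$ and $p<\infty$, and let $b$ be bounded. Then \eqref{H} for $\sq$ is equivalent to \eqref{test}.
\end{lemma}

\begin{proof}
Let $c\ge0$ be finitely supported. The left side of \eqref{H} is the $L^p(\ell^q)$ quasi-norm of
$\{\delta^{-ks}b_{(k)}\sum_{j\le k}c_{(j)}\}_k$. Since $b$ is bounded and $s>0$, we have, pointwise,
$$
\Big\|\Big\{\delta^{-ks}b_{(k)}\sum_{j>k}c_{(j)}\Big\}_k\Big\|_{\ell^q}
\ls\Big\|\Big\{\sum_{n\ge1}\delta^{ns}\delta^{-(k+n)s}c_{(k+n)}\Big\}_k\Big\|_{\ell^q}
\ls\|\{\delta^{-js}c_{(j)}\}_j\|_{\ell^q}.
$$
So we may sum over all $j$, and \eqref{H} is equivalent to $\|\sum_Rc_R\one_R\|_{L^p(\nu)}\ls\|c\|_{\sq}$. By
Lemma \ref{sparse}, for the fixed measure $\nu$ this inequality does not depend on the index $q$ on its right side.
Taking that index to be $p$, we see that \eqref{H} is equivalent to
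\begin{equation}\label{tr}
\int\Big(\sum_Rc_R\one_R\Big)^pd\nu\ls\sum_Rc_R^pw_R.
\end{equation}
Testing on one cube gives $\nu(Q)\ls w_Q$. For $p\le1$ this is also sufficient, by subadditivity of $t\mapsto t^p$.

For $p>1$, duality turns \eqref{tr} into
$$
\sum_R\alpha_R\Big[\frac1{\nu(R)}\int_Rh\,d\nu\Big]^{p'}\ls\int h^{p'}d\nu\quad(h\ge0),\qquad
\alpha_R:=\nu(R)^{p'}w_R^{1-p'},
$$
where cubes with $\nu(R)=0$ are omitted. Taking $h=\one_Q$ gives \eqref{test}. The converse is the dyadic Carleson
embedding. Namely, restrict the sum to a finite family, and consider the cubes on which the $\nu$-average of $h$
exceeds $\lambda$. Applying \eqref{test} to the maximal ones shows that the sum of their $\alpha_R$ is
$\ls\nu(\{M_\nu h>\lambda\})$, where $M_\nu$ is the dyadic maximal operator for $\nu$. Integrate against
$\lambda^{p'-1}d\lambda$ and use Doob's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
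We first show that, under \eqref{old}, condition \eqref{H} implies the boundedness of $\Pi_b$. Let $f\in\Co$ and
$c_R:=|\la f,\vz_R-\vz_{\widehat R}\ra|$. Since $\mu(\X)=\infty$, we have $\la f,\vz_R\ra\to0$ along the ancestors
$R$ of any cube $P$. Thus
\begin{equation}\label{tel}
|\la f,\vz_P\ra|\le\sum_{R\succeq P}c_R,\qquad\|c\|_{\sa}\ls\|f\|_{\A},
\end{equation}
where the second bound is Lemma \ref{bump}(iv). This proves the implication. Together with Theorem \ref{T1} and
Lemma \ref{hardy}, it gives sufficiency in (i) and (ii). Conversely, if $T$ is bounded in (i) or (ii), then Theorem
\ref{T1} shows that $T$ is weakly bounded and $\Pi_b$ is bounded.

(i) Let $c\ge0$ be finitely supported, $f:=\sum_Rc_R\chi_R$ and $m:=\int f\,d\mu$. Fix $x_0\in\X$, and let
$f^r:=f-m\vz_{x_0,r}\in\Co$. By Lemma \ref{bump}(ii),
$$
\|f^r\|_{\A}\ls\|c\|_{\sa}+m\,r^{-s}V_r(x_0)^{1/p-1}.
$$
The last term tends to $0$ as $r\to\infty$, by \eqref{doub} and $s>\sigma$. Also
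$\la f^r,\vz_P\ra\to\la f,\vz_P\ra\ge\sum_{R\succeq P}c_R$. The boundedness of $\Pi_b$ and Fatou's lemma now give
\eqref{H}. The last assertion of (i) is Lemma \ref{hardy}.

(ii) Apply Lemma \ref{split} to $\chi_Q\in C\B(x_Q,2r_Q)$, and let $f:=f_1+f_2$. Then $f\in\Co$ and $f=1$ on $Q$. Since
$s>0$, Lemma \ref{bump}(i) gives $\|f\|_{\dot F^s_{p,q}}^p\ls w_Q$. For $P\preceq Q$, we have $(\Pi_bf)_P=b_P$. So these
cubes contribute $O(w_Q)$ to $\nu(Q)$. The ancestors of $Q$ also contribute $O(w_Q)$, since $b$ is bounded and $s>0$.

(iii) Here $\sigma=0$. By (i) and symmetry, it suffices to show that boundedness of $T$ on $\A$ implies boundedness of
$T^t$ on $\dot A^{-s}_{p',q'}$; the argument does not use the sign of $s$. For $f,g\in\Co$, Lemma \ref{dec}(ii) and
H\"older's inequality give
$$
|\la T^tg,f\ra|=\Big|\sum_P\mu(P)(Tf)_Pg_P\Big|\ls\|f\|_{\A}\|g\|_{\dot A^{-s}_{p',q'}}.
$$
By the approximation noted at the end of Section \ref{s2}, this extends to finite sums $f=\sum_Q\lambda_Qh_Q$. For
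these, the left side is $|\sum_Q\mu(Q)\lambda_Q(T^tg)_Q|$. Its supremum over $\|\lambda\|_{\sa}\le1$ is comparable to
$\|T^tg\|_{\dot A^{-s}_{p',q'}}$. For $A=B$, this is the duality of weighted $\ell^q(\ell^p)$. For $A=F$, it follows from
the duality of $L^p(\ell^q)$, because averaging the $k$-th entry over the cubes of $\D_k$ is bounded on $L^p(\ell^q)$.
The latter follows from the Fefferman--Stein inequality for $q>1$, and by duality for $q=1$.
\end{proof}

We can now decide when the cancellation of $T1$ is forced.

\begin{corollary}\label{C}
Let $\sigma<s<\ez_1\le\eta$ and $x_0\in\X$. Put $\tau:=q$ if $A=B$ and $\tau:=p$ if $A=F$, and let
$$
\Gamma:=\big\{\delta^{-js}V_{\delta^{-j}}(x_0)^{-1/p}\big\}_{j\ge0}.
$$
If $\Gamma\notin\ell^{\tau'}$, then $T\in\CZ(\ez_1,0)$ is bounded on $\A$ if and only if it is weakly bounded and all
wavelet coefficients of $T1$ vanish. If $\Gamma\in\ell^{\tau'}$, then some $T\in\CZ(\eta,\eta)$ is bounded on $\A$ and has
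$b\ne0$.
\end{corollary}

\begin{proof}
Fix $P\in\D$ and let $L_P(c):=\sum_{R\succeq P}c_R$. To decide whether $L_P$ is bounded on $\sa$, we may take $c\ge0$
finitely supported on the cubes $R\succeq P$. For such $c$, the norm in $\dot b^s_{p,q}$ is the $\ell^q$ norm of
$\{\ell(R)^{-s}\mu(R)^{1/p}c_R\}$. For $\sq$, Lemma \ref{sparse}, evaluated at a point of $P$, reduces the question to
$q=p$. Since $\mu(R)\sim V_{\ell(R)}(x_0)$ for large $R\succeq P$, the functional $L_P$ is bounded exactly when
$\Gamma\in\ell^{\tau'}$.

If \eqref{H} holds and $b_P\ne0$, then $L_P$ is bounded. With Theorem \ref{T2}(i), this proves the first assertion.
Suppose $\Gamma\in\ell^{\tau'}$, and let $Tf:=\la f,\vz_P\ra\chi_P$. Its kernel $\chi_P(x)\vz_P(y)$ has bounded support
and is $\eta$-H\"older in each variable, so $T\in\CZ(\eta,\eta)$. It is bounded by \eqref{tel} and Lemma \ref{bump}(ii).
Finally, $T1=\chi_P$ is a non-zero element of $L^2$, so $b\ne0$.
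\end{proof}

\section{Sharpness of the range}\label{s5}

In this section $\X=\rn$, $\omega=n$, and $\A$ is the classical space.

\begin{theorem}\label{T3}
Let $\ez_1,\ez_2\in(0,1)$, and suppose that
$$
\vartheta:=\frac{s_+}{\ez_1}+\frac{(\sigma-s)_+}{\ez_2}>1.
$$
Then there is $T\in\CZ(\ez_1,\ez_2)$ which is bounded on $L^2(\rn)$, satisfies $T1=T^t1=0$, and is not bounded on $\A$.
\end{theorem}

\begin{proof}
Take a compactly supported orthonormal wavelet basis with enough smoothness and vanishing moments. Then the quasi-norm
of $\A$ is equivalent to the corresponding sequence quasi-norm of the coefficients \cite{Ky}. Let $\psi$ be one of the
generators, and put $\psi_Q(x):=\psi(2^kx-m)$ for $Q=2^{-k}(m+[0,1)^n)$. For a dyadic cube $R$ and integers $i,j\ge0$, define
$$
H_{R,i}:=\sum_{P\subset R,\ \ell(P)=2^{-i}\ell(R)}\psi_P,\qquad
T_{ij}f:=\gamma_{ij}\sum_R|R|^{-1}\la f,H_{R,j}\ra H_{R,i},
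$$
where $\gamma_{ij}:=\min\{2^{-i\ez_1},2^{-j\ez_2}\}$.

\emph{Uniform bounds.} For fixed $i$, the functions $|R|^{-1/2}H_{R,i}$ are orthonormal. So $\|T_{ij}\|_{L^2\to L^2}\le1$.
Also
$$
|H_{R,i}|\ls\one_{CR},\qquad|H_{R,i}(x)-H_{R,i}(x')|\ls[2^i|x-x'|/\ell(R)]^{\ez}\quad(0<\ez\le1).
$$
Only cubes with $\ell(R)\gtrsim|x-y|$, boundedly many of each size, contribute to the kernel at $(x,y)$. By the choice of
$\gamma_{ij}$, it follows that $T_{ij}\in\CZ(\ez_1,\ez_2)$ uniformly in $i,j$. If $g\in\Co$, then
$\sum_R|\la g,H_{R,i}\ra|<\infty$. The numbers $|R|^{-1}\la\chi_{x,r},H_{R,j}\ra$ are uniformly bounded and tend to $0$ as
$r\to\infty$. Hence $T_{ij}1=0$, and likewise $T_{ij}^t1=0$.

\emph{Lower bounds.} We claim that some non-zero finite sum $f$ of the $\psi_Q$, with non-negative coefficients, satisfies
\begin{equation}\label{low}
\|T_{ij}f\|_{\A}\gtrsim\gamma_{ij}2^{is+j(\sigma-s)}\|f\|_{\A}.
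\end{equation}
Let $R_0:=[0,1)^n$, so that $\|H_{R_0,i}\|_{\A}\sim2^{is}$. If $\sigma=0$ or $j=0$, take $f:=H_{R_0,j}$, for which
$T_{ij}f=\gamma_{ij}H_{R_0,i}$. If $\sigma=n(1/p-1)$, take $f:=\psi_Q$ with $Q\subset R_0$ and $\ell(Q)=2^{-j}$. Then
$\|f\|_{\A}\sim2^{j(s-n/p)}$ and $T_{ij}f=\gamma_{ij}2^{-jn}H_{R_0,i}$. In both cases \eqref{low} follows.

It remains to treat $A=F$, $\sigma=n(1/q-1)$ and $j\ge1$. We use independent sets at many scales, a device similar to one
of Christ and Seeger \cite{CS}. Let $N:=2^{jn}$. For $0\le l<N$ and each dyadic $R\subset R_0$ of side $2^{-lj}$, let $Q(R)$ be
its dyadic subcube of side $2^{-(l+1)j}$ at the lowest corner. Let $E_l$ be the union of these subcubes, and let
$f:=\sum_R\ell(Q(R))^s\psi_{Q(R)}$, summed over all these $R$. The sets $E_l$ are independent in $R_0$ and have measure
$1/N$. So $S:=\sum_l\one_{E_l}$ satisfies
$$
\int_{R_0}e^S\,dx=\Big(1+\frac{e-1}N\Big)^N\le e^{e-1},
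$$
and $\|f\|_{\A}\sim\|S^{1/q}\|_{L^p}\ls1$. On the other hand, for each $l$, the function $T_{ij}f$ has coefficient
$\gamma_{ij}N^{-1}2^{-(l+1)js}$ on every subcube of $R_0$ of side $2^{-lj-i}$. Thus
$\|T_{ij}f\|_{\A}\gtrsim\gamma_{ij}2^{(i-j)s}N^{1/q-1}$, which proves \eqref{low}.

\emph{The operator.} For $m\ge1$, let $i_m:=\lfloor m/\ez_1\rfloor$ if $s>0$, and $i_m:=0$ otherwise. Let
$j_m:=\lfloor m/\ez_2\rfloor$ if $\sigma>s$, and $j_m:=0$ otherwise. Then $\gamma_{i_mj_m}\ge2^{-m}$, so the factor in
\eqref{low} is $\gtrsim2^{m(\vartheta-1)}$. By the uniform bounds,
$$
T:=\sum_{m\ge1}m^{-2}T_{i_mj_m}
$$
is $L^2$-bounded, belongs to $\CZ(\ez_1,\ez_2)$ and satisfies $T1=T^t1=0$. Each $T_{ij}$ has a non-negative wavelet matrix.
Testing $T$ on the functions in \eqref{low} therefore gives ratios $\gtrsim m^{-2}2^{m(\vartheta-1)}$, which tend to infinity.
\end{proof}

\begin{remark}
On $\rn$, Theorem \ref{T1} applies to all $\ez_1,\ez_2<1$, since $\eta$ may be taken close to $1$. So, for weakly bounded
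operators with $T1=T^t1=0$, boundedness always holds when $\vartheta<1$ and can fail when $\vartheta>1$. In particular, for
$0<s<\sigma$, the two separate conditions $\ez_1>s$ and $\ez_2>\sigma-s$ are not sufficient.
\end{remark}

\end{document}
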